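# Elementary proofs of two theorems of Herron and Lindquist on hyperbolic and quasihyperbolic distance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Herron and Lindquist proved that the hyperbolic and quasihyperbolic distances of a plane domain give quasisymmetrically equivalent spaces if and only if they give bi-Lipschitz equivalent spaces. We prove this, quantitatively, from Schwarz's lemma and Koebe's one-quarter theorem, with no theory of quasiconformal maps. We also give a direct proof of their theorem that, for Gromov hyperbolic domains, the two Gromov boundaries are always quasisymmetrically equivalent.

## 1. Introduction

Let $\Omega\subset\mathbb C$ be a domain whose complement $E=\mathbb C\setminus\Omega$ has at least two points. Let $\lambda=\lambda_\Omega$ be its hyperbolic density, of curvature $-1$, and let $\delta(z)=\delta_\Omega(z)=\operatorname{dist}(z,E)$. The hyperbolic distance $h$ and the quasihyperbolic distance $k$ are the length distances of $\lambda|dz|$ and $|dz|/\delta$. Both are geodesic and induce the usual topology. Put

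$$M(\Omega)=\sup\bigl\{\log(r_2/r_1):\ \zeta\in E,\ \{r_1<|z-\zeta|<r_2\}\subset\Omega\bigr\}.$$

The set $\widehat{\mathbb C}\setminus\Omega$ is *uniformly perfect* if $M(\Omega)<\infty$.

Let $\eta$ be a homeomorphism of $[0,\infty)$. A homeomorphism $f$ between metric spaces is *$\eta$-quasisymmetric* if

$$|x-y|\le t|x-z|\quad\Longrightarrow\quad |fx-fy|\le\eta(t)|fx-fz|.$$

Its inverse is then quasisymmetric too, quantitatively.

We reprove Theorems A and B of Herron and Lindquist [HL].

**Theorem A.** *The following are equivalent, with constants depending only on each other.*

1. *$(\Omega,h)$ and $(\Omega,k)$ are quasisymmetrically equivalent.*
2. *$(\Omega,h)$ and $(\Omega,k)$ are bi-Lipschitz equivalent.*
3. *The identity $(\Omega,k)\to(\Omega,h)$ is bi-Lipschitz.*
4. *$\widehat{\mathbb C}\setminus\Omega$ is uniformly perfect.*

**Theorem B.** *Suppose that $(\Omega,k)$ is Gromov hyperbolic. Then so is $(\Omega,h)$, and the identity of $\Omega$ induces a bijection $\partial_G(\Omega,k)\to\partial_G(\Omega,h)$ that is quasisymmetric with respect to visual metrics.*

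### Previous proofs

The equivalence of conditions 3 and 4 is due to Beardon and Pommerenke [BP]. Buckley and Herron [BuH] proved that $h$ and $k$ have the same quasigeodesics and are simultaneously Gromov hyperbolic. The only proofs I know of the remaining assertions are those of [HL], which I describe from the arXiv version.

For Theorem A, they first show that a quasisymmetry $f$ is quasiconformal in the metric sense, and hence in the geometric sense. They then apply the Gehring–Osgood distortion theorem [GO] to $f$ and $f^{-1}$. Finally they use a lower bound for $h$ across a long annulus, which comes from the Lehto–Virtanen–Väisälä estimate for the density of $\mathbb C\setminus\{0,1\}$.

For Theorem B, they map $\Omega$ conformally onto a slit domain. They identify both Gromov boundaries with its inner boundary, using the uniformization theory of Bonk, Heinonen and Koskela [BHK] and the results of [BuH]. They remark that a direct proof seems plausible but that they were unable to give one.

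### What is new

The contribution is the two proofs, which are independent of each other.

**Theorem A (Section 2).** Herron and Lindquist observed that the implication $2\Rightarrow4$ is easy: the core circle of a long annulus is $h$-short, while no noncontractible loop is $k$-short. We show that this argument also proves $1\Rightarrow4$. A quasisymmetry controls only ratios, so one must fix its scale at one place, and a counting argument does this. The proof uses neither quasiconformality, nor the Gehring–Osgood theorem, nor any estimate for the density of $\mathbb C\setminus\{0,1\}$ beyond its positivity and continuity.

**Theorem B (Section 3).** The proof is direct. Its only non-textbook input is the classical density estimate of [BP]. It uses no slit domains and nothing from [BHK] or [BuH], and it gives an explicit distortion function.

We do not discuss the further results of [HL] on quasi-isometric equivalence.

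## 2. Proof of Theorem A

We write $D(z,r)$ for Euclidean discs and $B_k(z,r)$ for $k$-balls. We use two classical facts.

* **Schwarz.** If $U\subset V$, then $\lambda_V\le\lambda_U$ on $U$. In particular $\lambda_U\le2/\delta_U$, so $h\le2k$.
* **Koebe.** If $U\subsetneq\mathbb C$ is simply connected, then $\lambda_U\ge1/(2\delta_U)$.

We also use the chaining trick of Tukia and Väisälä [TV]. If $f$ is $\eta$-quasisymmetric on a connected space, then for every integer $n\ge1$,

$$|x-y|\le t|x-z|\quad\Longrightarrow\quad|fx-fy|\le\eta(t^{1/n})^n\,|fx-fz|.\tag{2.1}$$

Indeed, we may assume $|x-y|=t|x-z|>0$. Connectedness gives points $z=z_0,\dots,z_n=y$ with $|x-z_j|=t^{j/n}|x-z|$, and we apply the definition $n$ times.

In the next two statements $G\subsetneq\mathbb C$ is any domain and $k=k_G$. The lemma says that a quasisymmetric disc in $(G,k)$ cannot be large, since it would then contain a large piece of the hyperbolic plane.

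**Lemma 1.** *Let $f$ be an $\eta$-quasisymmetric homeomorphism from a Euclidean disc onto a subdomain $U\subset G$, equipped with the distance $k$. Then $U$ contains no ball of $(G,k)$ of radius $R$, where $R$ depends only on $\eta$.*

*Proof.* Choose $\tau>0$ with $\eta(\tau)<1/16$, and an integer $N>(1+2/\tau)^2$. Choose $r$ so that a circle of radius $r$ in the hyperbolic plane contains $N$ points at mutual distances at least $r$. Equally spaced points will do when $r$ is large, because the distance $\ell$ between neighbours satisfies $\sinh(\ell/2)=\sinh r\,\sin(\pi/N)$.

Suppose $B_k(w,3r+1)\subset U$. As $U$ is simply connected, $(U,h_U)$ is a hyperbolic plane. Take points $w_1,\dots,w_N$ as above on the $h_U$-circle of radius $r$ about $w$. By Koebe, $k\le k_U\le2h_U$, so $k(w,w_i)\le2r$.

For $z\in B_k(w,3r)$ we have $D(z,\delta_G(z)/2)\subset B_k(z,1)\subset U$, so $\lambda_U(z)\le4/\delta_G(z)$ by Schwarz. Hence a path from $w_i$ of $k$-length less than $r/4$ has $h_U$-length less than $r$, and cannot reach another $w_j$. Thus

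$$r/4\le k(w_i,w_j)\le4r\qquad(i\ne j).$$

Let $z_i=f^{-1}(w_i)$, numbered so that $s=|z_1-z_2|$ is the least mutual distance. Then $|z_1-z_j|<s/\tau$ for all $j$, since otherwise $k(w_1,w_2)\le4r\,\eta(\tau)<r/4$. So the $N$ disjoint discs $D(z_j,s/2)$ lie in $D(z_1,s/\tau+s/2)$. Comparing areas gives $N\le(1+2/\tau)^2$, a contradiction. ∎

**Proposition 2.** *If there is an $\eta$-quasisymmetric homeomorphism $f:(\Omega,h)\to(G,k)$, then $M(\Omega)$ is bounded in terms of $\eta$.*

*Proof.* Consider an annulus in $\Omega$ with centre $\zeta\in E$ and $\log(r_2/r_1)=2m$, where $m\ge2$. We must bound $m$.

*Normalization.* Enlarge the annulus to the maximal concentric one in $\Omega$, allowing the radii $0$ and $\infty$. Since $E\ne\{\zeta\}$, one of its boundary circles contains a point $\xi\in E\setminus\{\zeta\}$. Apply to $\Omega$ the map $z\mapsto(z-\zeta)/(\xi-\zeta)$ if this is the inner circle, and the map $z\mapsto(\xi-\zeta)/(z-\zeta)$ if it is the outer one. These maps are hyperbolic isometries, so we may assume

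$$A:=\{1<|z|<e^{2m}\}\subset\Omega\subset\mathbb C\setminus\{0,1\}.$$

Put $a=3$, $D=D(a,1)$, $p=e^m$ and $S=\{|z|=e^m\}$. Note that $p\notin D$.

*Distances in the source.* Since $D(a,2)\subset\Omega\subset\mathbb C\setminus\{0,1\}$, Schwarz shows that $\lambda$ lies between positive absolute constants on $D(a,3/2)$. Hence $h$ is bi-Lipschitz to Euclidean distance on $D$, and $h(a,\cdot)$ is bounded away from $0$ on $\Omega\setminus D$, both with absolute constants.

For $1<|z|\le e^m$, Schwarz also gives

$$\lambda(z)\le\lambda_A(z)=\frac{\pi}{2m|z|\sin\bigl(\frac{\pi}{2m}\log|z|\bigr)}\le\frac{\pi}{2|z|\log|z|}.$$

So $h(a,p)\le\frac\pi2\log m$, and $S$ has $h$-length at most $\pi^2/m$. Therefore, with an absolute constant $C$, all $q\in S$ and $b\in\Omega\setminus D$ satisfy

$$h(p,q)\le\frac Cm\,h(p,a),\qquad h(a,p)\le(C\log m)\,h(a,b).\tag{2.2}$$

*Distances in the target.* By Lemma 1, applied to $f|_D$, there is $b\in\Omega\setminus D$ with $k(fa,fb)\le R$, where $R$ depends only on $\eta$.

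The loop $S$ is not contractible in $\Omega$, so $f(S)$ is not contractible in $G$. It therefore leaves the disc $D(fp,\delta_G(fp))$. On that disc $\delta_G\le2\delta_G(fp)$, so there is $q\in S$ with $k(fp,fq)\ge1/2$.

*Conclusion.* Apply (2.1) to the two inequalities in (2.2). For every $n\ge1$,

$$\frac12\le k(fp,fq)\le R\,\Bigl[\eta\bigl((C/m)^{1/n}\bigr)\;\eta\bigl((C\log m)^{1/n}\bigr)\Bigr]^n .$$

Take $n=\lceil\sqrt{\log m}\,\rceil$. As $m\to\infty$, we have $(C/m)^{1/n}\to0$ and $(C\log m)^{1/n}\to1$, so the right side tends to $0$. This bounds $m$ in terms of $\eta$. ∎

**Proof of Theorem A.** The implications $3\Rightarrow2\Rightarrow1$ are trivial, and $1\Rightarrow4$ is Proposition 2 with $G=\Omega$.

For completeness we include the classical argument for $4\Rightarrow3$. Let $M(\Omega)\le M$ with $M\ge0$. Given $z\in\Omega$, let $\zeta\in E$ be nearest to $z$. By the definition of $M(\Omega)$, there is $\xi\in E$ with $2<|\xi-\zeta|/\delta(z)<2e^{M+1}$. Put $z'=(z-\zeta)/(\xi-\zeta)$. By Schwarz,

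$$\lambda(z)\delta(z)\ge|z'|\,\lambda_{\mathbb C\setminus\{0,1\}}(z').$$

The right side has a positive minimum on the compact set $\{\frac12e^{-M-1}\le|z'|\le\frac12\}$. Since also $\lambda\delta\le2$, the identity is bi-Lipschitz with a constant depending only on $M$. ∎

## 3. Proof of Theorem B

Assume that geodesic triangles in $(\Omega,k)$ are $\theta$-thin: each side lies within distance $\theta$ of the union of the other two. We write $[x,y]$ for a $k$-geodesic. Unless stated otherwise, $C$ and $O(1)$ depend only on $\theta$.

Ratios of visual distances are governed by distances between centres of triangles, as in Paulin [P]. We show that centres for $k$ also serve as centres for $h$, and that they avoid the deep parts of long annuli. Between such points, $h$ and $k$ control each other.

### 3.1. Comparing the two distances

Define

$$\beta(z)=\inf\Bigl\{\Bigl|\log\frac{|a-b|}{\delta(z)}\Bigr|:\ a,b\in\partial\Omega,\ a\ne b,\ |z-a|=\delta(z)\Bigr\}.$$

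The Beardon–Pommerenke estimate [BP, Theorem 1] says that $\lambda\delta(1+\beta)$ lies between positive absolute constants. We replace $1+\beta$ by the function

$$u(z)=1+\inf_{\substack{a,b\in\partial\Omega\\ a\ne b}}\max\Bigl\{\log\frac{|z-a|}{\delta(z)},\ \Bigl|\log\frac{|a-b|}{\delta(z)}\Bigr|\Bigr\}.$$

Since $\log\delta(z)$ and $\log|z-a|$ are $1$-Lipschitz for $k$, the function $u$ is $2$-Lipschitz for $k$.

Moreover $u\le1+\beta\le u+\log3$. The first inequality is clear. For the second, let $s$ be the maximum above for a given pair $a,b$, and let $\zeta\in\partial\Omega$ be nearest to $z$. Both $a$ and $b$ are within $3e^s\delta(z)$ of $\zeta$, and one of them is at least $\frac12e^{-s}\delta(z)$ from $\zeta$. So $\beta(z)\le s+\log3$.

Thus $\lambda$ is comparable to $1/(u\delta)$. After $k$-length $t$ along any path from $x$, we have $u\le u(x)+2t$. Integrating gives an absolute constant $\kappa\in(0,1]$ such that

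$$\kappa\log\Bigl(1+\frac{k(x,y)}{u(x)}\Bigr)\le h(x,y)\le2k(x,y).\tag{3.1}$$

### 3.2. Geodesics stay close

The next lemma also follows from [BuH]. We give a short proof by the "guessing geodesics" method of Bowditch [Bo], applied in the manner of Kapovich and Rafi [KR].

**Lemma 3.** *There is $H=H(\theta)$ such that every $k$-geodesic lies within $h$-distance $H$ of every $h$-geodesic with the same endpoints. Moreover, geodesic triangles in $(\Omega,h)$ are $(3H+2\theta)$-thin.*

*Proof.* Let $\varphi(t)$ be the supremum of $h(p,\gamma)$, where $\gamma$ is an $h$-geodesic of length at most $t$ and $p$ lies on a $k$-geodesic with the same endpoints.

If $h(x,y)\le t_0:=\kappa\log(5/4)$, then $k(x,y)\le u(x)/4$ by (3.1). So $u\ge u(x)/2$ on $[x,y]$, and $[x,y]$ has bounded $h$-length. Thus $\varphi(t_0)\le C$. Bisecting $\gamma$ and using a thin $k$-triangle gives $\varphi(2t)\le\varphi(t)+2\theta$. Hence

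$$\varphi(t)\le C\log(2+t).$$

Now fix $t$, and let $\gamma$ and $p$ be as above. Let $q\in\gamma$ be $h$-nearest to $p$, and put $s=2\varphi(t)+4\theta+1$. Cut $\gamma$ into the middle piece $\{z\in\gamma:h(q,z)\le s\}$ and at most two outer pieces. Join the ends of each piece by a $k$-geodesic.

By thinness, used at most twice, $p$ is within $h$-distance $4\theta$ of one of these $k$-geodesics. If that geodesic belonged to an outer piece, then $q$ would be within $\varphi(t)+4\theta+\varphi(t)<s$ of that piece, which is false. So it belongs to the middle piece, and $h(p,\gamma)\le4\theta+\varphi(2s)$. Taking the supremum,

$$\varphi(t)\le4\theta+C\log\bigl(4\varphi(t)+8\theta+4\bigr).$$

This bounds $\varphi(t)$ by some $H(\theta)$.

Conversely, any point $q\in\gamma$ cuts $\gamma$ into two parts. By connectedness, some point of the $k$-geodesic is within $h$-distance $H$ of both parts, and hence within $2H$ of $q$. Passing from the sides of an $h$-triangle to those of a $k$-triangle and back gives the thinness constant $2H+2\theta+H$. ∎

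In particular, if $p$ is within $k$-distance $\theta$ of $[x,y]$, then

$$d(x,p)+d(p,y)=d(x,y)+O(1)\qquad\text{for both }d=k\text{ and }d=h.\tag{3.2}$$

### 3.3. Centres avoid long annuli

A *centre* of a $k$-geodesic triangle is a point within $k$-distance $\theta$ of all three sides. By thinness and connectedness, every side contains a centre.

**Lemma 4.** *Put $R=4\theta+10$. If a centre $p$ has $k$-distance at least $R$ from all three vertices, then $\beta(p)\le R+2$.*

*Proof.* Let $v_1,v_2,v_3$ be the vertices, and take $z_i\in[p,v_i]$ with $k(p,z_i)=R$. For $i\ne j$ we have $k(v_i,v_j)\ge k(v_i,p)+k(p,v_j)-2\theta$, and hence $k(z_i,z_j)\ge2R-2\theta$.

Normalize by a similarity so that $0\in\partial\Omega$ and $|p|=\delta(p)=1$. Since $\log|z|$ is $1$-Lipschitz for $k$, the points $z_i$ lie in $A=\{e^{-R}\le|z|\le e^R\}$.

Suppose $\beta(p)>R+2$. Then $\{e^{-R-2}\le|z|\le e^{R+2}\}$ misses $\partial\Omega$ and contains $p$, so it lies in $\Omega$. Therefore $\delta(z)\ge\frac23|z|$ on $A$. Two of the three points, say $z_1$ and $z_2$, lie on the same closed side of the unit circle. Joining them by a radial segment and a circular arc gives

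$$2R-2\theta\le k(z_1,z_2)\le\tfrac32(R+\pi).$$

Thus $R\le4\theta+3\pi$, a contradiction. ∎

### 3.4. The boundary map

Fix $o\in\Omega$. For $d\in\{h,k\}$ let

$$(x|y)_d=\tfrac12\bigl(d(o,x)+d(o,y)-d(x,y)\bigr).$$

We recall the standard description of the boundary [BrH, Chapter III.H.3].

* Points of $\partial_G(\Omega,d)$ are classes of sequences with $(x_i|x_j)_d\to\infty$. Two such sequences are equivalent if $(x_i|y_j)_d\to\infty$.
* If $(x_n)$ and $(y_n)$ represent distinct points $\xi$ and $\zeta$, then $(\xi|\zeta)_d$ is finite and equals $(x_n|y_n)_d+O(1)$ for large $n$.
* A visual metric $\rho_d$ with parameter $\varepsilon_d>0$ is a metric comparable to $\exp(-\varepsilon_d(\xi|\zeta)_d)$. All visual metrics, for all base points, are quasisymmetrically equivalent.

**The boundaries coincide.** If $p$ is a centre of a $k$-triangle with vertices $o,x,y$, then (3.2), applied to the three sides, gives

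$$(x|y)_d=d(o,p)+O(1)\qquad(d=h,k).\tag{3.3}$$

By (3.1), $h(o,p)\to\infty$ if and only if $k(o,p)\to\infty$. So $(x|y)_h\to\infty$ if and only if $(x|y)_k\to\infty$. The two boundaries therefore consist of the same classes of the same sequences.

**Quasisymmetry.** Let $\xi,\zeta,\omega$ be boundary points with $\xi\ne\zeta$ and $\xi\ne\omega$, represented by $(x_n),(y_n),(z_n)$ respectively. On a single geodesic $[o,x_n]$, choose a centre $p$ for the vertices $o,x_n,y_n$ and a centre $q$ for the vertices $o,x_n,z_n$.

By (3.3), $k(o,p)$ stays bounded as $n\to\infty$. So for large $n$, the point $p$ has $k$-distance at least $R$ from $x_n$ and $y_n$. Either $k(o,p)<R$, or Lemma 4 gives $u(p)\le R+3$. In both cases

$$u(p)\le L:=u(o)+2R.\tag{3.4}$$

Fix a large $n$. Let $\sigma=1$ if $q$ precedes $p$ on $[o,x_n]$, and $\sigma=-1$ otherwise. By (3.3) and (3.2),

$$\Delta_d:=(\xi|\zeta)_d-(\xi|\omega)_d=d(o,p)-d(o,q)+O(1)=\sigma\,d(p,q)+O(1),$$

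with the same sign $\sigma$ for $d=h$ and $d=k$. Define an increasing $2$-Lipschitz homeomorphism of $\mathbb R$ by

$$\Phi(s)=\begin{cases}\kappa\log(1+s/L),&s\ge0,\\ 2s,&s\le0.\end{cases}$$

By (3.1) and (3.4), $\sigma h(p,q)\ge\Phi(\sigma k(p,q))$. Hence

$$\Delta_h\ge\Phi(\Delta_k)-C.$$

The ratio $\rho_d(\xi,\zeta)/\rho_d(\xi,\omega)$ is comparable to $e^{-\varepsilon_d\Delta_d}$. Writing $t=\rho_k(\xi,\zeta)/\rho_k(\xi,\omega)$, we obtain

$$\frac{\rho_h(\xi,\zeta)}{\rho_h(\xi,\omega)}\le\eta(t):=C'\begin{cases}\bigl(1+\log(1/t)\bigr)^{-\kappa\varepsilon_h},&0<t\le1,\\ t^{2\varepsilon_h/\varepsilon_k},&t\ge1.\end{cases}$$

Here $C'$ depends only on $\theta$, $u(o)$, and the parameters and comparison constants of the two visual metrics. With $\eta(0)=0$, the function $\eta$ is a homeomorphism of $[0,\infty)$. This proves Theorem B. ∎
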